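# Expectation value of the $\mathrm T\overline{\mathrm T}$ operator on arbitrary closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integrated expectation value of the point-split $\mathrm T\overline{\mathrm T}$ operator for a perturbed conformal field theory on a closed surface of any genus, with any smooth metric and at finite central charge. It is the sum of a moduli Laplacian acting on the partition function, an integral of the two-point function of the trace, and explicit one-point terms. Curvature produces a logarithmic divergence that is not a total derivative, and we determine its coefficient. On the round sphere, reflection positivity shows that the coinciding limit is infinite unless the two-point function of the trace is constant. The known formula for maximally symmetric spaces therefore needs a renormalization, which we supply.

## 1 Introduction

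The $\mathrm T\overline{\mathrm T}$ deformation [1, 2] is solvable because of two facts found by Zamolodchikov [3]. In flat space, point splitting defines the composite operator up to total derivatives, and its expectation value factorizes. Cardy [4] recast the second fact as a differential operator acting on the torus partition function.

Less is known in curved space. Jiang [5] defined $\langle\mathrm T\overline{\mathrm T}\rangle$ as the coinciding limit of an invariant biscalar $\mathsf C(x,y)$. For maximally symmetric spaces and states he obtained

$$\langle \mathrm T\overline{\mathrm T}\rangle=-\tfrac12\langle\Theta\rangle^2-\int_0^{\theta_{\max}}\mathrm g(\theta)\,\mathsf\Delta_{\rm con}(\theta)\,d\theta .\tag{1.1}$$

Here $\Theta$ is the trace of the stress tensor, $\mathrm g$ is an elementary weight, and $\mathsf\Delta_{\rm con}$ is a projection of the connected correlator $\langle T_{\mu\nu}\Theta\rangle$. The derivation uses all the isometries and assumes that the limit exists.

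Brennan, Ferko, Martinec and Sethi [6] later argued that the biscalar is constant on AdS$_2$. Deformations on general metrics have been defined by coupling to gravity [7–9], and the possibility of curvature-dependent contact terms is discussed in [8]. First-order results exist for conformal theories at genus two [10] and on AdS$_2$ [11], and local gravitational terms induced by non-local variants are computed in [12]. We know of no formula for the point-split operator of a non-conformal theory on a general surface. This paper gives one.

Consider a unitary conformal field theory (CFT) of central charge $c$, perturbed by $\sum_i\lambda_i\int O_i$, where the $O_i$ are scalar primaries of dimensions $0<\Delta_i<2$. It lives on a closed connected oriented surface $\Sigma$ with Gaussian curvature $K$. We write

$$\Theta=\frac{c}{12\pi}K+\Phi,\qquad \Phi=-\sum_i(2-\Delta_i)\lambda_iO_i,\qquad \mathcal D=-\sum_i\Delta_i(2-\Delta_i)\lambda_iO_i .\tag{1.2}$$

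Even in flat space the operator is defined only up to total derivatives, so the natural object is its integral. Let $\mathsf C_\epsilon$ be the biscalar at separation $\epsilon$, averaged over directions and integrated over $\Sigma$. For any reference length $\ell$ we find

$$\mathsf C_\epsilon=\frac1{2\pi}\log\frac\epsilon\ell\int K\langle\mathcal D\rangle+\int\langle \mathrm T\overline{\mathrm T}\rangle_\ell+o(1),\tag{1.3}$$

with the finite part

$$\boxed{\begin{aligned}\int\langle \mathrm T\overline{\mathrm T}\rangle_\ell={}&\frac{2\,\mathcal LZ}{Z}+\frac12\iint N(x,y)\,\langle\Theta(x)\Theta(y)\rangle\\&+\int\Big\{\nabla^2w_0\,\langle\Phi\rangle-\frac12\Big(N_0+\frac K\pi\Big)\langle\mathcal D\rangle-\frac{c}{12\pi}KB_0\Big\}.\end{aligned}}\tag{1.4}$$

Here $Z$ is the partition function and $\mathcal L$ is a Laplacian in the finitely many complex structure moduli, defined in section 5. The kernel $N$ and the functions $w_0,N_0,B_0$ depend only on the geometry and are defined in section 3. At genus zero, $\mathcal L$ and $B_0$ vanish.

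These formulas are exact in $c$, in the couplings and in the curvature. They rest on standard assumptions about the operator product expansion (OPE), listed in section 2. They hold as written when all $\Delta_i<1$. For larger dimensions they hold after power divergences are dropped, under a non-resonance condition stated in section 5.

The result goes beyond (1.1) in three ways. It needs no isometry. The only two-point function it contains is that of the trace. It also isolates a divergence that is hidden in (1.1). Independently of the OPE, we show that the integral in (1.1) diverges on the sphere in every reflection positive theory for which $\langle\Theta\Theta\rangle$ is not constant.

Our method extends Cardy's observation [4] that in flat space the metric variations generated by $\mathrm T\overline{\mathrm T}$ are locally diffeomorphisms. We combine it with the decomposition of metric variations familiar from string perturbation theory [13]. On constant curvature spaces, the conservation equations were studied in [14], and were integrated to sum rules for the central charge in [15, 16].

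Section 2 defines the biscalar and finds the short-distance expansions we need. Section 3 constructs the geometric kernels. Section 4 derives an exact identity at finite separation, and section 5 takes its limit. Section 6 treats constant curvature and provides checks. We conclude in section 7, and an appendix computes some contact terms.

## 2 The biscalar and its short-distance behavior

**Ward identity.** We use oriented orthonormal frames $(e_1,e_2)$. A field has spin $s$ if it is multiplied by $e^{is\varphi}$ when the frame is rotated by $\varphi$. The operators $\eta_\pm=\nabla_1\mp i\nabla_2$ change the spin by $\pm1$ and obey

$$\eta_+^\dagger=-\eta_-,\qquad \eta_-\eta_+-\eta_+\eta_-=2sK .\tag{2.1}$$

On scalars $\eta_-\eta_+=\nabla^2$. In flat space $\eta_+=2\partial_z$ and $\eta_-=2\partial_{\bar z}$.

We normalize the stress tensor by $\delta\log Z=\frac12\int\langle T^{\mu\nu}\rangle\delta g_{\mu\nu}$. Its spin-two component is $t=T_{11}-T_{22}-2iT_{12}$, and conservation reads

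$$\eta_-t+\eta_+\Theta=0,\qquad \eta_+\bar t+\eta_-\Theta=0 .\tag{2.2}$$

**Definition.** Let $\theta$ be the geodesic distance between $x$ and $y$. In *geodesic frames*, $e_1$ at both points is tangent to the shortest geodesic and points from $y$ towards $x$. The parallel propagator $I_{\mu\alpha'}$ is then the identity matrix, and the biscalar of [5] becomes

$$\begin{aligned}\mathsf C(x,y)&=(I_{\mu\alpha'}I_{\nu\beta'}-g_{\mu\nu}g_{\alpha'\beta'})\langle T^{\mu\nu}(x)T^{\alpha'\beta'}(y)\rangle\\&=\tfrac12\big\langle \mathrm{Re}\,\bar t(x)t(y)-\Theta(x)\Theta(y)\big\rangle .\end{aligned}\tag{2.3}$$

In this normalization $\mathrm T\overline{\mathrm T}=-2\det T$ classically. For $\epsilon$ below the injectivity radius, set

$$\mathsf C_\epsilon=\int_\Sigma dA_x\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\mathsf C(x,y),\tag{2.4}$$

where $y$ lies at distance $\epsilon$ from $x$ in the direction $\varphi$. By Liouville's theorem, $dA_x\,d\varphi$ is invariant under $x\leftrightarrow y$. This exchange conjugates $\bar t(x)t(y)$, so the real part can be dropped in (2.4).

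**Assumptions.** We use the covariant form of the usual assumptions on perturbed CFTs [3, 17].

1. Correlators are smooth and obey (2.2) at separated points.
2. The OPE, and the contact terms in metric variations of $Z$, are local and covariant. Their coefficients have expansions in the couplings and the curvature, possibly with logarithms of $\theta$, given by conformal perturbation theory. These expansions can be differentiated term by term.

One-point functions are not assumed to be perturbative.

**Operator products.** Consider a term $\lambda_{i_1}\cdots\lambda_{i_n}\mathcal O$ in the OPE of two stress tensors, where $\mathcal O$ may include derivatives and curvature factors. Up to logarithms it scales as $\theta^{\Omega-4}$, where

$$\Omega=\Delta_{\mathcal O}+\sum_{k=1}^n(2-\Delta_{i_k}).\tag{2.5}$$

We only need the products $\Theta\Theta$, $\Theta t$ and $\bar tt$. At order $n=0$ all three are regular. At order $n=1$ only the conformal family of $O_i$ appears.

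Suppose for now that all $\Delta_i<1$. For $n\ge2$, the unitarity bound gives $\Omega>2+|s|$, where $s$ is the spin of $\mathcal O$. So for some $0<\delta<1$, these terms and all terms that are at most logarithmic add up to a remainder of the form

$$\mathcal R=\rho(x,\theta)+O(\theta^{\delta-1}),\qquad\rho=O(\theta^{\delta-2}),\tag{2.6}$$

where $\rho$ does not depend on the direction $\varphi$. We use $\mathcal R$ for any such remainder. In geodesic frames, with the operators on the right placed at $x$,

$$\begin{aligned}\Theta(x)\Theta(y)&=\mathcal R,\\ \Theta(x)t(y)&=-\frac1\pi\Big(\frac{\mathcal D}{\theta^2}-\frac{\eta_+\Phi}{\theta}\Big)+\mathcal R,\\ \bar t(x)t(y)&=\frac{(\eta_+-\eta_-)\mathcal D}{2\pi\theta}+\mathcal R .\end{aligned}\tag{2.7}$$

The first line follows from (1.2). The second is the conformal Ward identity $t(z)O(0)\sim-\frac1\pi(\Delta O/z^2+\eta_+O/z)$. Curvature corrections to the displayed terms are absorbed in $\mathcal R$.

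For the third line, the possible first-order power singularities are $O_i/\theta^2$ and $\eta_\pm O_i/\theta$, perhaps with logarithms. Put $x$ at $z$ and $y$ at $z'$ in flat coordinates. At first order, (2.2) and the second line give

$$2\partial_{\bar z'}(\bar tt)=\frac{\eta_+\mathcal D}{\pi(\bar z-\bar z')^2}+O(\theta^{-1}),\qquad 2\partial_{z}(\bar tt)=\frac{\eta_-\mathcal D}{\pi(z-z')^2}+O(\theta^{-1}).$$

These equations exclude the $\theta^{-2}$ term and logarithms multiplying the poles. They fix the poles to be $\frac1{2\pi}\big(\frac{\eta_+\mathcal D}{\bar z-\bar z'}-\frac{\eta_-\mathcal D}{z-z'}\big)$, which is the third line.

## 3 Bitensors on a general surface

**Radial bitensors.** Suppose a bitensor has spins $(s,s')$ at $(x,y)$ and equals $\mathcal F(\theta)$ in geodesic frames. Then

$$\eta^x_\pm\mathcal F=\mathcal F'\mp(s\mathcal A-s'\mathcal C)\mathcal F,\qquad \eta^y_\pm\mathcal F=-\mathcal F'\pm(s'\mathcal A-s\mathcal C)\mathcal F .\tag{3.1}$$

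Here $\mathcal C=-1/j$, where $j\,d\varphi$ is the length element of the geodesic circle of radius $\theta$. The function $\mathcal A=j'/j$ is the geodesic curvature of that circle at the point being differentiated.

To obtain (3.1), note that a transverse displacement of $x$ rotates the geodesic frames at $x$ and $y$ at rates $\mathcal A$ and $-\mathcal C$. A transverse displacement of $y$ rotates them at rates $\mathcal C$ and $-\mathcal A$. For constant curvature these are the rules of [18]. In general the Jacobi equation gives

$$j=\theta+O(\theta^3),\quad\mathcal A=\frac1\theta-\frac{K\theta}3+O(\theta^2),\quad\mathcal C=-\frac1\theta-\frac{K\theta}6+O(\theta^2).\tag{3.2}$$

**Green's function.** Let $\Box=-\eta_-\eta_+$ act on spin-one fields. Its zero modes are the conformal Killing vectors. Let $G$ be its inverse on their orthogonal complement, extended by zero. The kernel $G(x,y)$ has spins $(1,-1)$.

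The operator $-\eta_+G\eta_-$ is the orthogonal projector onto the image of $\eta_+$. The complement of this image consists of the holomorphic quadratic differentials, which are the spin-two fields with $\eta_-\mu=0$. Let $\mu_a$ be an orthonormal basis for them. It has $0$, $1$ or $3\gamma-3$ elements at genus $0$, $1$ or $\gamma\ge2$. For $x\neq y$ we then have

$$\eta_+^x\eta_-^yG=-B(x,y),\qquad B(x,y)=\sum_a\mu_a(x)\bar\mu_a(y).\tag{3.3}$$

The kernel in (1.4) is obtained by taking the opposite derivatives,

$$N(x,y)=\eta_-^x\eta_+^yG .\tag{3.4}$$

As an operator on scalars, $N=-\eta_-G\eta_+-1$.

**Behavior near the diagonal.** The Hadamard construction [19] gives

$$G=-\frac{U}{2\pi}\log\frac\theta\ell+w,\qquad U=1-\frac{K\theta^2}4+O(\theta^3),\tag{3.5}$$

with $U$ and $w$ smooth near the diagonal. The coefficient in $U$ is fixed by the absence of a logarithm in $\Box G$, since (3.1) gives $\eta_-\eta_+(1+k\theta^2)=4k+K+O(\theta)$.

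Applying (3.1) and (3.2) to (3.5), we find

$$\begin{aligned}p\equiv\eta_-^yG&=\frac1{2\pi}\Big(\frac1\theta-\frac{K\theta}4\Big)+\eta_-^yw+O(\theta^2\log\theta),\\ q\equiv\eta_-^xG&=-\frac1{2\pi}\Big(\frac1\theta-\frac{K\theta}4-K\theta\log\frac\theta\ell\Big)+\eta_-^xw+O(\theta^2\log\theta).\end{aligned}\tag{3.6}$$

The spins of $p$ and $q$ are $(1,-2)$ and $(0,-1)$. We write $[\,\cdot\,]$ for the restriction of a smooth bitensor to $y=x$. One more derivative gives

$$\begin{aligned}-B=\eta^x_+p&=\frac{K}{12\pi}+[\eta_+^x\eta_-^yw]+o(1),\\ N=\eta_+^yq&=-\frac K\pi\log\frac\theta\ell-\frac{11K}{12\pi}+[\eta_-^x\eta_+^yw]+o(1).\end{aligned}\tag{3.7}$$

The three functions in (1.4) are

$$w_0=[w],\qquad B_0=[B],\qquad N_0=\lim_{y\to x}\Big(N+\frac K\pi\log\frac\theta\ell\Big).\tag{3.8}$$

Subtracting the two lines of (3.7) yields

$$[\eta_-^x\eta_+^yw]-[\eta_+^x\eta_-^yw]=N_0+B_0+\frac K\pi .\tag{3.9}$$

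## 4 An exact identity at finite separation

This section uses only assumption 1. Let $r=\eta_-^x\eta_-^yG$. Conservation at $x$ and at $y$ gives

$$\begin{aligned}\eta_+^x\big(p\,\bar t(x)\big)+\eta_-^x\big(p\,\Theta(x)\big)&=-B\,\bar t(x)+r\,\Theta(x),\\ \eta_-^y\big(q\,t(y)\big)+\eta_+^y\big(q\,\Theta(y)\big)&=r\,t(y)+N\,\Theta(y).\end{aligned}\tag{4.1}$$

Multiply the first line by $t(y)$ and the second by $\Theta(x)$. Take expectation values and integrate over $\theta(x,y)>\epsilon$. No contact terms arise, because the points never meet.

For a field $\xi$ of spin $\mp1$, Stokes' theorem turns $\int\eta_\pm\xi$ into the boundary integral of $\xi$, evaluated with $e_1$ along the outward normal. In geodesic frames that normal is $-e_1$ at $x$ and $+e_1$ at $y$. Both boundary integrals carry the measure $\delta(\theta-\epsilon)\,dA_xdA_y$, which we write as $\oint=\int dA_x\int d\varphi\,j$. With the first operator of each product at $x$ and the second at $y$, we get

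$$\begin{aligned}\iint_{\theta>\epsilon}\langle-B\,\bar tt+r\,\Theta t\rangle&=-\oint p\,\langle\bar tt+\Theta t\rangle,\\ \iint_{\theta>\epsilon}\langle r\,\Theta t+N\,\Theta\Theta\rangle&=\oint q\,\langle\Theta t+\Theta\Theta\rangle .\end{aligned}\tag{4.2}$$

The mixed bulk term cancels in the difference, leaving

$$\iint_{\theta>\epsilon}\big\langle B\,\bar tt+N\,\Theta\Theta\big\rangle=\oint\big\langle p\,\bar tt+q\,\Theta\Theta+(p+q)\,\Theta t\big\rangle .\tag{4.3}$$

This identity holds for every metric and every theory with a conserved stress tensor. It takes the place of the differential equation of [5]. The leading terms of $p$ and $q$ are opposite, so the right side selects exactly the $\mathrm T\overline{\mathrm T}$ combination.

## 5 The expectation value

**The limit $\epsilon\to0$.** Assume again that all $\Delta_i<1$. By (2.7) and (3.7), the left side of (4.3) converges absolutely. On the right side we split $p=p_s+p_r$ and $q=q_s+q_r$, where $p_r=\eta_-^yw$ and $q_r=\eta_-^xw$.

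By (3.6), the singular parts satisfy

$$jp_s=\frac1{2\pi}+O(\epsilon^2),\qquad jq_s=-\frac1{2\pi}+O(\epsilon^2\log\epsilon),$$

$$j(p_s+q_s)=\frac{K\epsilon^2}{2\pi}\log\frac\epsilon\ell+O(\epsilon^3\log\epsilon).$$

Both $\langle\bar tt\rangle$ and $\langle\Theta\Theta\rangle$ are $O(\epsilon^{\delta-2})$, while $\langle\Theta t\rangle=-\langle\mathcal D\rangle/\pi\epsilon^2+O(\epsilon^{\delta-2})$. The singular parts therefore contribute

$$2\,\mathsf C_\epsilon-\frac1\pi\log\frac\epsilon\ell\int K\langle\mathcal D\rangle+o(1).\tag{5.1}$$

Now consider the regular parts. The diagonal values $[p_r]$ and $[q_r]$ have spin $-1$, so their products with $\rho$ vanish on averaging over $\varphi$. The remainders $\mathcal R$ thus contribute only $O(\epsilon^\delta)$.

For the poles in (2.7), we expand along the geodesic, using $[p_r+q_r]=\eta_-w_0$:

$$p_r+q_r=\eta_-w_0-\frac\epsilon2\big[(\eta_+^y+\eta_-^y)(p_r+q_r)\big]+O(\epsilon^2).$$

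The integral over $\varphi$ keeps only terms of total spin zero. Up to $o(1)$ it gives

$$\int\Big\{[\eta_-^yw]\,\eta_+\langle\mathcal D\rangle+\big[\eta_+^y(\eta_-^x+\eta_-^y)w\big]\langle\mathcal D\rangle+2\,\eta_-w_0\;\eta_+\langle\Phi\rangle\Big\}.\tag{5.2}$$

The first term comes from $\bar tt$ and the other two from $\Theta t$. We integrate the first and last terms by parts, using $\eta_+[\,\cdot\,]=[(\eta_+^x+\eta_+^y)\,\cdot\,]$. The terms with $[\eta_+^y\eta_-^yw]$ cancel, and the remaining coefficient of $\langle\mathcal D\rangle$ is the left side of (3.9). Inserting this and (5.1) in (4.3), we obtain

$$\begin{aligned}2\,\mathsf C_\epsilon={}&\frac1\pi\log\frac\epsilon\ell\int K\langle\mathcal D\rangle+\iint\big\langle B\,\bar tt+N\,\Theta\Theta\big\rangle\\&-\int\Big(N_0+B_0+\frac K\pi\Big)\langle\mathcal D\rangle+2\int\nabla^2w_0\,\langle\Phi\rangle+o(1).\end{aligned}\tag{5.3}$$

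**The moduli term.** It remains to eliminate $\langle\bar tt\rangle$. For a spin-two field $\mu$, let $h(\mu)$ be the traceless symmetric tensor with $h_{11}-ih_{12}=\mu$. The metrics $g(u)=g\exp h(u\mu)$, with $u\in\mathbb C$, all have the same area form. Define

$$\mathcal L_\mu Z=4\,\partial_u\partial_{\bar u}Z[g(u)]\Big|_{u=0},\qquad\mathcal L=\sum_a\mathcal L_{\mu_a}.\tag{5.4}$$

The operator $\mathcal L$ does not depend on the choice of orthonormal basis. Appendix A shows that

$$\begin{aligned}\frac{\mathcal L_\mu Z}Z={}&\frac14\iint\mu(x)\bar\mu(y)\langle\bar t(x)t(y)\rangle-\frac14\int|\mu|^2\langle\mathcal D\rangle\\&+\frac{c}{48\pi}\int\big(|\eta_-\mu|^2+2K|\mu|^2\big).\end{aligned}\tag{5.5}$$

Summing over the holomorphic basis gives

$$\iint B\,\langle\bar tt\rangle-\int B_0\langle\mathcal D\rangle=\frac{4\,\mathcal LZ}Z-\frac c{6\pi}\int KB_0 .\tag{5.6}$$

Substituting (5.6) in (5.3) gives (1.3) and (1.4).

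**Larger dimensions.** Now allow any $\Delta_i<2$. Call the theory *non-resonant* if no term of order $n\ge2$ permitted by its symmetries has $\Omega\in\{1,2,3\}$. This is automatic when all $\Delta_i<1$, except for the value $\Omega=3$, which the estimates above already control.

The kernels $B,N,p,q$ and the function $j$ have expansions in integer powers of $\theta$, with logarithms. Apart from its contribution to $\mathsf C_\epsilon$, a term with $n\geq2$ therefore enters the $\epsilon$ dependence of (4.3) only through powers $\epsilon^{\Omega-4+k}$ with integer $k\ge1$, again with logarithms. In a non-resonant theory none of these exponents is zero.

The terms with $n\le1$ are the same as before, and so are the contact terms in (5.5). Hence (1.3) and (1.4) remain true once all terms containing a negative power of $\epsilon$ are dropped. This prescription applies both to $\mathsf C_\epsilon$ and to the double integral over $\theta>\epsilon$.

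## 6 Examples with constant curvature

For constant $K$, (2.1) gives $\Box\eta_+=\eta_+(-\nabla^2-2K)$ on scalars. It follows that $N=-1$ on constants and on the first harmonics of the sphere. On all other eigenfunctions of $\nabla^2$,

$$N=\frac{2K}{-\nabla^2-2K}.\tag{6.1}$$

### 6.1 The flat torus

For area $A$ and modulus $\tau$, we have $N=N_0=-1/A$ and $w_0$ is constant. The metrics $g(u)$ follow geodesics of the upper half plane at speed $A^{-1/2}$. Hence $\mathcal L=A^{-1}\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$.

The partition function depends on $A$ through $\lambda_iA^{1-\Delta_i/2}$, so

$$\iint\langle\Theta\Theta\rangle-\int\langle\mathcal D\rangle=\frac{4A^2\partial_A^2Z}{Z}.$$

Formula (1.4) becomes

$$\langle \mathrm T\overline{\mathrm T}\rangle\,Z=\frac2{A^2}\Big[\tau_2^2\big(\partial_{\tau_1}^2+\partial_{\tau_2}^2\big)-A^2\partial_A^2\Big]Z .\tag{6.2}$$

This is Cardy's relation [4]. Acting on a term $e^{-\beta E(L)}$, with $L=\sqrt{A/\tau_2}$ and $\beta=\sqrt{A\tau_2}$, it gives $\langle\mathrm T\overline{\mathrm T}\rangle=-2E\,\partial_LE/L$. That is Zamolodchikov's formula for a state at rest [3].

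### 6.2 The sphere and the Poincaré disc

Here we can solve for $\mathsf C$ at every separation without assumption 2. We use only conservation, invariance under isometries, and reflection positivity. Set $K=\pm1$, so that $j=\sin\theta$ or $\sinh\theta$. In geodesic frames define the connected correlators

$$W=\langle\Theta\Theta\rangle_{\rm con},\qquad V=\mathrm{Re}\,\langle t\,\Theta\rangle_{\rm con},\qquad Y=\mathrm{Re}\,\langle\bar tt\rangle_{\rm con}.$$

Then $\mathsf C=-\frac12\langle\Theta\rangle^2+\mathsf C_{\rm con}$, with $\mathsf C_{\rm con}=\frac12(Y-W)$. A half-turn about the midpoint shows that $\langle t\Theta\rangle=\langle\Theta t\rangle$. Equations (2.2) and (3.1) give

$$V'+2\mathcal AV+W'=0,\qquad Y'+2(\mathcal A+\mathcal C)Y+V'-2\mathcal CV=0 .$$

With $f=\cos^4\frac\theta2$ on the sphere and $f=\cosh^4\frac\theta2$ on the disc, these become

$$(j^2V)'=-j^2W',\qquad (f\,\mathsf C_{\rm con})'=-\tfrac12f'\,(W-V).\tag{6.3}$$

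The second equation is the one found in [5], with $\mathrm g=f'$ and $\mathsf\Delta_{\rm con}=-\frac12(W-V)$.

**The sphere.** Boundedness at $\theta=\pi$ fixes both integration constants:

$$V=\frac1{j^2}\int_\theta^\pi j^2W',\qquad f\,\mathsf C_{\rm con}(\epsilon)=\frac12\int_\epsilon^\pi f'\,(W-V).\tag{6.4}$$

Integrating the first relation by parts gives

$$\tfrac12(W-V)=W+\frac{J}{j^2},\qquad J(\theta)=\int_\theta^\pi jj'\,W .$$

Since $f'/j^2=-\frac{d}{d\theta}\log\sin\frac\theta2$, a second integration by parts gives

$$\cos^4\frac\epsilon2\;\mathsf C_{\rm con}(\epsilon)=-\int_\epsilon^\pi\sin\theta\Big[\cos^2\frac\theta2+\cos\theta\,\log\frac{\sin(\theta/2)}{\sin(\epsilon/2)}\Big]W\,d\theta .\tag{6.5}$$

To find the sign, extend $W$ to $(0,2\pi)$ by $W(2\pi-\theta)=W(\theta)$. Take points at arc lengths $a_1,a_2\in(0,\pi)$ along a great circle perpendicular to the equator. Reflection positivity about the equator says that the matrix $W(a_k+a_l)$ is positive semidefinite. Thus

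$$W\ge0,\qquad W(2a_1)+W(2a_2)\ge2W(a_1+a_2).$$

So $W$ is convex and symmetric about $\pi$, which implies $W'\le0$ on $(0,\pi)$. By (6.4), $V\le0$ and $\mathsf C_{\rm con}\le0$ at every separation.

If $W$ is constant, then $V=0$ and $\mathsf C_{\rm con}=-W/2$. Otherwise $\kappa=\int_{\theta_0}^\pi j^2|W'|$ is positive for some $\theta_0>0$. Then $-V\ge\kappa/j^2$ for $\theta<\theta_0$, and (6.4) gives

$$f\,\mathsf C_{\rm con}(\epsilon)\le\frac\kappa2\log\frac{\sin(\epsilon/2)}{\sin(\theta_0/2)}\;\longrightarrow\;-\infty\qquad(\epsilon\to0).\tag{6.6}$$

*On the sphere, the coinciding limit is therefore finite if and only if $W$ is constant, and it factorizes if and only if $W=0$.*

**A check of the main formula.** When all $\Delta_i<1$, comparing (6.4) with (2.7) gives

$$\langle\mathcal D\rangle=2\pi\int_0^\pi\sin\theta\cos\theta\,W\,d\theta=\pi\int_0^\pi\sin^2\theta\,|W'|\,d\theta .\tag{6.7}$$

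This is the spherical form of the sum rule of [20]. It shows that the coefficient of the logarithm in (1.3) is positive unless $W$ is constant. Expanding (6.5) at small $\epsilon$ reproduces that logarithm and leaves

$$\langle \mathrm T\overline{\mathrm T}\rangle_\ell=-\frac12\langle\Theta\rangle^2+\frac{\langle\mathcal D\rangle}{2\pi}\Big(\log\frac\ell2-\frac12\Big)-\int_0^\pi\sin\theta\Big(\frac12+\cos\theta\log\sin\frac\theta2\Big)W\,d\theta .\tag{6.8}$$

This is the renormalized replacement for (1.1).

We can also evaluate (1.4) directly. The kernel of (6.1), with eigenvalue $-1$ on the first harmonics, is

$$N=-\frac1{2\pi}\Big(2\cos\theta\log\sin\frac\theta2+1+\frac{17}6\cos\theta\Big).$$

Hence $N_0=-\frac1{2\pi}\big(2\log\frac\ell2+\frac{23}6\big)$, while $B_0=0$ and $w_0$ is constant. Using (6.7), formula (1.4) gives the first and last terms of (6.8), together with

$$\frac{\langle\mathcal D\rangle}{2\pi}\Big(\log\frac\ell2+\frac{23}{12}-1-\frac{17}{12}\Big).$$

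This agrees with (6.8). The two derivations match, including the constant term.

**The Poincaré disc.** Assume that $W$ and $V$ are $O(e^{-b\theta})$ at large distance for some $b>2$. Then $\frac12(W-V)=W+J/j^2$ as before, now with $J=\int_\theta^\infty jj'W$. By (6.3), the limit $\alpha=\lim_{\theta\to\infty}f\,\mathsf C_{\rm con}$ exists. Using $f'/j^2=\frac{d}{d\theta}\log\sinh\frac\theta2$, we find

$$\cosh^4\frac\epsilon2\;\mathsf C_{\rm con}(\epsilon)=\alpha+\int_\epsilon^\infty\sinh\theta\Big[\cosh^2\frac\theta2+\cosh\theta\,\log\frac{\sinh(\theta/2)}{\sinh(\epsilon/2)}\Big]W\,d\theta .\tag{6.9}$$

Reflection positivity gives $W\ge0$. Unless $W=0$, the right side tends to $+\infty$ at least logarithmically as $\epsilon\to0$.

The operator of [6] is the biscalar (2.3) written in orthonormal frames. Equation (6.9) therefore contradicts the claim made there that it is independent of the separation.

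**The free boson.** For a scalar of mass $m$ with propagator $\mathcal G(\theta)$, we have $t=(\eta_+\phi)^2$ and $\Theta=-m^2\phi^2$ up to a constant. Wick's theorem and (3.1) give

$$\mathsf C_{\rm con}=\chi^2+2m^2\mathcal G\chi,\qquad\chi=-(\mathcal A+\mathcal C)\,\mathcal G' .\tag{6.10}$$

As $\theta\to0$ we have $\chi\to-K/4\pi$, so $\mathsf C_{\rm con}\sim\frac{Km^2}{4\pi^2}\log\theta$. Also $V=-2m^2\mathcal G'^2\sim-m^2/2\pi^2\theta^2$. By (2.7) this corresponds to $\langle\mathcal D\rangle=m^2/2\pi$, so the logarithm has the coefficient found in (1.3).

For $m=0$ on the disc, $\mathcal G'=-1/(2\pi\sinh\theta)$ and $\mathsf C_{\rm con}=1/\big(16\pi^2\cosh^4\frac\theta2\big)$. Thus $\alpha$ need not vanish, even in a CFT.

### 6.3 Closed hyperbolic surfaces

For $K=-1$ the kernel is $N=-2(2-\nabla^2)^{-1}$. Up to its sign, this is the operator in Wolpert's formula for the Weil–Petersson curvature [21].

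For a CFT the result becomes a relation on moduli space alone. The metrics $g(u)$ built from holomorphic $\mu$ are hyperbolic to first order and have fixed area. The second-order Weyl correction that makes them hyperbolic has zero mean, and it does not change $Z$ because $\langle\Theta\rangle$ is constant. The Beltrami differential of $g(u)$ is $\nu=\frac12\overline{u\mu}+O(u^3)$. So $4\mathcal L$ acts as the Laplacian $\Delta_{\rm WP}$ of the Weil–Petersson metric $\int|\nu|^2$.

Using $\int B_0=3\gamma-3$ and $A=4\pi(\gamma-1)$, formula (1.4) gives

$$\int\langle \mathrm T\overline{\mathrm T}\rangle=\frac{\Delta_{\rm WP}Z}{2Z}+\frac{(\gamma-1)\,c\,(18-c)}{72\pi}.\tag{6.11}$$

## 7 Conclusions and outlook

We have expressed the integrated $\mathrm T\overline{\mathrm T}$ expectation value on any closed surface through moduli derivatives of $Z$, one-point functions, and the two-point function of the trace. By (3.7), the kernel $N$ is singular on the diagonal wherever $K\ne0$. It has finite rank only for a flat metric, which explains why the torus formula is special.

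The divergence (1.3) is local but is not a total derivative. Already at first order, a $\mathrm T\overline{\mathrm T}$ deformation of a non-conformal theory on a curved surface needs a counterterm proportional to

$$\sum_i\Delta_i(2-\Delta_i)\,\lambda_i\int K\,O_i .$$

The deformation thus generates a non-minimal coupling to curvature, whose finite part is an additional parameter.

Two problems remain open. For resonant theories with some $\Delta_i\ge1$, such as the massive free fermion, (4.3), (6.5) and (6.9) still apply, but we have not computed the extra local terms that can enter (1.4). We have also worked in the undeformed theory throughout. Whether (1.4) can be integrated to finite values of the deformation parameter is not settled here.

## Appendix A: Contact terms in the moduli derivative

We derive (5.5). Since $T^{\mu\nu}h_{\mu\nu}=\mathrm{Re}(\bar\mu t)$, the contribution of separated points to $\mathcal L_\mu Z/Z$ is the double integral in (5.5).

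By assumption 2, the rest is the integral of a local scalar of dimension two, bilinear in $\mu$ and $\bar\mu$. At zeroth order in the couplings only the identity family appears, and at first order only the family of $O_i$. Higher orders would need $\Omega=2$, which is excluded both when all $\Delta_i<1$ and in a non-resonant theory. After integration by parts and use of (2.1), the contact terms take the form

$$\int\Big(k_1|\eta_-\mu|^2+k_2K|\mu|^2+|\mu|^2\sum_ik_{3,i}\,\lambda_i\langle O_i\rangle\Big).\tag{A.1}$$

The coefficients do not depend on the surface.

**The coefficients $k_1$ and $k_2$.** Take the CFT on the unit sphere, where $\langle\bar tt\rangle=0$ at separated points. Let $\mu=\eta_+^2\psi$, where $\psi$ is a real normalized harmonic with $-\nabla^2\psi=\Lambda\psi$ and $\Lambda>2$. By (2.1),

$$\int|\mu|^2=\Lambda(\Lambda-2),\qquad\int|\eta_-\mu|^2=\Lambda(\Lambda-2)^2 .$$

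The variation $h(i\mu)$ is a pure diffeomorphism. The variation $h(\mu)=2\nabla\nabla\psi+\Lambda\psi\,g$ is a diffeomorphism plus the Weyl transformation $g\to e^{2\sigma}g$ with $\sigma=\Lambda\psi/2$.

At fixed area the round metric is a critical point of $Z$. The Polyakov action [22] gives

$$\delta\log Z=\frac c{24\pi}\int\big(|\nabla\sigma|^2-2\sigma^2\big)$$

at second order. Therefore $\mathcal L_\mu Z/Z=\frac c{48\pi}\Lambda^2(\Lambda-2)$. Comparing with (A.1) for all $\Lambda$ gives $k_1=c/48\pi$ and $k_2=c/24\pi$.

**The coefficients $k_{3,i}$.** Take $\mu$ supported in a flat patch and work to first order in one coupling $\lambda$. Then

$$g(u)=\frac{|dz+\nu\,d\bar z|^2}{1-|\nu|^2},\qquad\nu=\tfrac12\overline{u\mu}+O(u^3).$$

Let $F=z+\zeta+O(\nu^2)$ solve $\bar\partial F=\nu\,\partial F$. It depends holomorphically on $\nu$, and $\bar\partial\zeta=\nu$. A primary in the metric $g(u)$ is

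$$\big[(1-|\nu|^2)\,|\partial F|^2\big]^{\Delta/2}\,O(F).$$

Its part bilinear in $\nu$ and $\bar\nu$ is $\big(\frac{\Delta^2}4|\partial\zeta|^2-\frac\Delta2|\nu|^2\big)O$, plus terms with derivatives of $O$. Integrating by parts twice turns $\int|\partial\zeta|^2O$ into $\int|\nu|^2O$, again plus terms with derivatives of $O$.

As kernels multiplying $\nu(x)\bar\nu(y)$, the derivative terms are at most of order $1/\theta$, and so belong to the separated-point integral. The contact term in $-\lambda\int O$ is therefore

$$\tfrac14\Delta(2-\Delta)\,\lambda\int|\nu|^2O=-\tfrac14\int|\nu|^2\,\mathcal D .$$

Since $4\partial_u\partial_{\bar u}|\nu|^2=|\mu|^2$ at $u=0$, this completes the derivation of (5.5).

## References

1. F. A. Smirnov and A. B. Zamolodchikov, arXiv:1608.05499.
2. A. Cavaglià, S. Negro, I. M. Szécsényi and R. Tateo, arXiv:1608.05534.
3. A. B. Zamolodchikov, arXiv:hep-th/0401146.
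4. J. Cardy, arXiv:1801.06895.
5. Y. Jiang, JHEP 02 (2020) 094, arXiv:1903.07561.
6. T. D. Brennan, C. Ferko, E. Martinec and S. Sethi, arXiv:2005.00431.
7. A. J. Tolley, arXiv:1911.06142.
8. E. A. Mazenc, V. Shyam and R. M. Soni, arXiv:1912.09179.
9. P. Caputa, S. Datta, Y. Jiang and P. Kraus, arXiv:2011.04664.
10. S. He and Y.-Z. Li, arXiv:2202.04810.
11. A. Antunes, E. Lauria and B. C. van Rees, arXiv:2401.06818.
12. Y.-Z. Li, B.-R. Li, Y.-X. Liu and S. He, arXiv:2608.05913.
13. E. D'Hoker and D. H. Phong, Rev. Mod. Phys. 60 (1988) 917.
14. H. Osborn and G. M. Shore, arXiv:hep-th/9909043.
15. M. Meineri, J. Penedones and T. Spirig, arXiv:2305.11209.
16. M. Loparco, arXiv:2404.03739.
17. Al. B. Zamolodchikov, Nucl. Phys. B 348 (1991) 619.
18. B. Allen and T. Jacobson, Commun. Math. Phys. 103 (1986) 669.
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, section 17.4.
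20. G. Delfino, P. Simonetti and J. Cardy, arXiv:hep-th/9607046.
21. S. A. Wolpert, Invent. Math. 85 (1986) 119.
22. A. M. Polyakov, Phys. Lett. B 103 (1981) 207.
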